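\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\po}{\partial}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\pw}{\partial\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\osc}{osc}

\title[Transonic Flows Past Curved Wedges: A Short Proof]
{A Short Proof of the Stability of Transonic Shocks Past Curved Wedges for the Full Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

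\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen, and Feldman on the existence, uniqueness, and asymptotic behavior of steady full Euler flows with a transonic shock attached to a curved wedge. Pressure and flow angle are combined into one complex unknown. In suitable norms, the whole free boundary problem is then a small Lipschitz perturbation of a Riemann--Hilbert problem in a sector. That problem is solved by an explicit integral, and a single contraction gives the flow, the entropy, and the shock together. The proof covers the optimal range of H\"older exponents. Two norms in the estimate as originally printed need to be corrected, and we show by an example that the corrections are necessary.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the steady flow of a polytropic gas past a curved wedge, when the flow is supersonic ahead of the attached shock and subsonic behind it. The state $U=(\uu,p,\rho)$, consisting of velocity, pressure, and density, obeys the full Euler equations in the plane:
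\begin{equation}\label{euler}
\nabla\cdot(\rho\uu)=0,\qquad
\nabla\cdot(\rho\uu\otimes\uu)+\nabla p=0,\qquad
\nabla\cdot(\rho\uu B)=0.
\end{equation}
Here $\uu=(u_1,u_2)=q(\cos\theta,\sin\theta)$ and, with $\gamma>1$,
\[
B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
A=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad M=\frac qc
\]
are the Bernoulli quantity, the entropy function, the sound speed, and the Mach number.

For a uniform incoming flow and a straight wedge, the downstream state lies on the shock polar \cite{CF}. The subsonic part of the polar runs from the sonic point $S$ through the point $T$ of maximal deflection to the normal shock $H$. The stability of these transonic shocks was studied by Chen--Fang \cite{ChenFang} for potential flow, by Fang \cite{Fang} for Euler flow with a uniform Bernoulli constant, and by Yin--Zhou \cite{YZ} for states near $H$. See \cite{Survey} for a survey.

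For the whole arc $TS$ and a variable Bernoulli quantity, the problem was solved by Chen--Chen--Feldman \cite{CCF1}. They introduce a potential and a hodograph transformation, construct barriers on truncated domains, apply the Schauder fixed point theorem with the entropy frozen, and then find the entropy by the implicit function theorem. In \cite{CCF2} they gave a second approach, which treats both arcs but assumes one more derivative of the wedge boundary. It rests on estimates for a second-order equation with variable coefficients for the flow direction. As is noted there, those estimates do not give a contraction, so the Schauder theorem is used again and uniqueness needs its own elliptic estimate.

In this paper we prove the main theorem of \cite{CCF1} by inverting one operator with constant coefficients. In streamline coordinates, a complex combination $W$ of pressure and flow angle satisfies an equation
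\[
\po_{\bar z}W=N\,\po_1W
\]
in a sector. The small matrix $N$ contains the entropy, the Bernoulli quantity, and the shock slope, but none of their derivatives. The obstacle is that $N$ does not decay along the wedge and is only H\"older continuous across it. We therefore measure only $DW$, and only on discs whose radius is half the distance to the wedge. On all these discs $N$ is a uniformly small multiplier. A single weight on $DW$ gives the regularity at the wedge, the regularity at the vertex, and the decay at infinity. What remains is to bound one explicit Cauchy-type integral in this norm. No barriers, truncated domains, compactness arguments, or elliptic theory with variable coefficients are needed.

Several ingredients come from earlier work. The splitting of \eqref{euler} into two transport equations and an elliptic system for pressure and flow direction is used in \cite{SChen,Fang,CCF2}. From \cite{CCF2} we also take the shear that fixes the shock and the idea of proving uniqueness at a lower decay rate. The rate $|\xx|^{-1-\beta}$ along streamlines was first obtained there, for smoother wedges. Our kernel comes from the classical method for Riemann--Hilbert problems: divide by a homogeneous solution, map conformally, and reflect (see \cite{Vekua}). The role of the homogeneous solutions at the vertex goes back to Guderley \cite{Guderley}; for their use in choosing weights, see also \cite{GChenFang}. Our contribution is the choice of norms in which these ingredients give a contraction, together with the linear estimate in those norms.

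The theorem is stated in \S2. In \S3 the problem is moved to a quadrant. The linear problem is solved in \S4 and the nonlinear one in \S5. The estimates of the theorem are derived in \S6, and uniqueness in \S7. In \S8, which is not part of the proof, we show that our corrections to the printed statement of \cite{CCF1} cannot be avoided. Two appendices recall classical facts on the incoming flow and the shock polar.

\section{Formulation of the Wedge Problem and the Main Theorem}

The background solution consists of a horizontal supersonic state $U_0^-$, a wedge $x_2=b_0(x_1)=\tan\theta_0\,x_1$, a shock $x_1=s_0x_2$ with $0<s_0<\cot\theta_0$, and a downstream state $U_0^+$ with flow angle $\theta_0\in(0,\frac\pi2)$ and $p_0^+>p_0^-$.

We are given incoming data $U_0(x_2)$ on $\{x_1=0\}$ and a wedge boundary $\pw=\{x_2=b(x_1),\ x_1\ge0\}$ with $b(0)=0$. A $C^1$ shock $\CS=\{x_1=\sigma(x_2),\ x_2\ge0\}$ with $\sigma(0)=0$ determines two subsets of the first quadrant:
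\[
\Omega_\CS^-=\{0<x_1<\sigma(x_2)\},\qquad
\Omega_\CS=\{x_1>\sigma(x_2),\ x_2>b(x_1)\}.
\]
A \emph{solution of the wedge problem} consists of such a shock and of solutions $U^-\in C^1(\overline{\Omega_\CS^-})$ and $U\in C(\overline{\Omega_\CS})\cap C^1(\overline{\Omega_\CS}\setminus\pw)$ of \eqref{euler}, with $U^-=U_0$ on $\{x_1=0\}$, that satisfy the slip and Rankine--Hugoniot conditions:
\begin{gather}
\tan\theta=b'(x_1)\quad\text{on }\pw,\label{slip}\\
[\rho\uu\cdot\mathbf n]=0,\quad
[\rho(\uu\cdot\mathbf n)\uu+p\mathbf n]=0,\quad
[\rho(\uu\cdot\mathbf n)B]=0\quad\text{on }\CS.\label{RH}
\end{gather}
Here $\mathbf n=(1,-\sigma')/\sqrt{1+\sigma'^2}$, and $[\,\cdot\,]$ is the jump.

Near the background, \eqref{RH} is equivalent to
\begin{equation}\label{polar}
\theta=\Theta(p,U^-),\qquad \sigma'=\Xi(p,U^-),\qquad A=\mathcal A(p,U^-),\qquad B=B^-,
\end{equation}
with real-analytic $\Theta,\Xi,\mathcal A$. On the open arc $TS$ we have $M_0^+<1$ and $\Theta_p(p_0^+,U_0^-)>0$; see Appendix B. Let $\omega_0\in(0,\frac\pi2)$ be the angle between the background shock and wedge. Define $k>0$ and $\omega,\tau\in(0,\frac\pi2)$ by
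\begin{equation}\label{angles}
k^2=1-(M_0^+)^2,\qquad \tan\omega=k\tan\omega_0,\qquad
\tan\tau=\frac{\rho_0^+(q_0^+)^2}{k}\,\Theta_p(p_0^+,U_0^-).
\end{equation}
Fix $\alpha,\beta\in(0,1)$ with
\begin{equation}\label{range}
\alpha<\frac\tau\omega,\qquad 1+\beta<\frac{\pi-\tau}{\omega}.
\end{equation}
All small $\alpha$ and $\beta$ qualify, since $\omega+\tau<\pi$.

We use the norms of \cite{CCF1}. Let $d_\xx=\operatorname{dist}(\xx,\pw)$. For two points $\xx,\xx'$, put $d=\min(d_\xx,d_{\xx'})$ and
\[
\varpi_j(\xx,\xx')=\min(d,1)^{\max(j+\nu,0)}\,\bigl(1+\min(|\xx|,|\xx'|)\bigr)^{a}\,(1+d)^{l+j}.
\]
Then, with suprema taken over $\Omega$,
\[
\|f\|^{(\nu)}_{i,\alpha;(a,l);\Omega}
=\sum_{j=0}^i\sup\varpi_j(\xx,\xx)|D^jf(\xx)|
+\sup\varpi_{i+\alpha}(\xx,\xx')\frac{|D^if(\xx)-D^if(\xx')|}{|\xx-\xx'|^\alpha}.
\]
If the superscript is absent, the first factor of $\varpi_j$ is dropped. On an interval, which is $\R_+$ unless indicated, we take $d_t=|t|$ and $a=0$, write $(l)$ for $(0,l)$, and set
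\[
\|f\|^{*,(\nu)}_{i,\alpha;(l)}=\sup|f|+\|f'\|^{(\nu+1)}_{i-1,\alpha;(l+1)}.
\]
The size of the perturbation is
\[
\ve=\|U_0-U_0^-\|_{2,\alpha;(1+\beta)}+\|b-b_0\|^*_{1,\alpha;(\beta)}.
\]

\begin{theorem}[Main Theorem]\label{main}
Let $U_0^+$ lie on arc $TS$, and let $\alpha,\beta$ satisfy \eqref{range}. There are positive constants $\ve_0,\delta_0,C$, depending only on the background, $\alpha$, and $\beta$, with $C\ve_0\le\delta_0$ and the following property. If $\ve\le\ve_0$, there are a solution $(U^-,U,\sigma)$ of the wedge problem and an asymptotic state
\[
U^\infty=(\uu^\infty,p_0^+,\rho^\infty)=V^\infty(x_2-\tan\theta_0\,x_1),\qquad
\uu^\infty\cdot(\sin\theta_0,-\cos\theta_0)=0,
\]
such that:
\begin{enumerate}
\item[\rm(i)] $U^-$ is supersonic in $\Omega_\CS^-$ and $U$ is subsonic in $\Omega_\CS$.
\item[\rm(ii)] Conditions \eqref{RH} and $[p]>0$ hold on $\CS$.
\item[\rm(iii)] Condition \eqref{slip} holds on $\pw$.
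\item[\rm(iv)] We have
\begin{equation}\label{est}
\begin{split}
&\|U^--U_0^-\|_{2,\alpha;(1+\beta,0);\Omega_\CS^-}
+\|U-U_0^+\|^{(-\alpha)}_{1,\alpha;(0,1+\beta);\Omega_\CS}
+\|U-U^\infty\|^{(1-\alpha)}_{0,\alpha;(\beta,1);\Omega_\CS}\\
&\qquad+\|\sigma-s_0x_2\|^{*,(-1-\alpha)}_{2,\alpha;(\beta)}
+\|V^\infty-U_0^+\|_{0,\alpha;(1+\beta);[-\ve_0,\infty)}\le C\ve.
\end{split}
\end{equation}
\item[\rm(v)] Along the streamline through $\xx\in\Omega_\CS$, the height $x_2-\tan\theta_0\,x_1$ has a limit $\ell(\xx)$, and
\[
|x_2-\tan\theta_0\,x_1-\ell(\xx)|\le C\ve(1+|\xx|)^{-\beta},\qquad
\|U-V^\infty(\ell)\|_{0,\alpha;(1+\beta,0);\Omega_\CS}\le C\ve.
\]
\end{enumerate}
Moreover, this is the only solution for which $\sup|\sigma'-s_0|$ and the first three norms in \eqref{est} are at most $\delta_0$, where $U^\infty$ may be any function with pressure $p_0^+$ and velocity parallel to $(\cos\theta_0,\sin\theta_0)$.
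\end{theorem}

\begin{remark}\label{compare}
Apart from the additional statement (v) and a larger uniqueness class, this is Theorem 2.1 of \cite{CCF1}, with three points made precise.
\begin{enumerate}
\item[(a)] The fourth norm in \eqref{est} is printed there with $\sigma'-s_0$ in place of $\sigma-s_0x_2$. This is a misprint; compare (7.1) there.
\item[(b)] The third norm is printed there without a superscript. The superscript matters only where $d_\xx<1$. By (v), the bound without it holds, even with a stronger weight, if $V^\infty$ is evaluated at the limiting height of the streamline.
\item[(c)] No upper bound on $\alpha\in(0,1)$ is displayed there, although the proof (\S5.4 there) takes $\alpha$ small.
\end{enumerate}
We show in \S8 that the literal statement is false in each case, that $1-\alpha$ is the smallest possible superscript in (b), and that the condition $\alpha<\tau/\omega$ is necessary.
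\end{remark}

Fix $s_*$ with $s_0<s_*<\min\bigl(\cot\theta_0,\sqrt{(M_0^-)^2-1}\bigr)$, and let $\Omega^-=\{0<x_1<s_*x_2\}$. As in \cite{CCF1}, the incoming flow is supplied by classical hyperbolic theory (Appendix A). For small $\ve$ it exists in $\Omega^-$, is the only solution close to $U_0^-$ ahead of any shock with $|\sigma'-s_0|$ small, and satisfies
\begin{equation}\label{up}
\|U^--U_0^-\|_{2,\alpha;(1+\beta,0);\Omega^-}\le C\ve.
\end{equation}
From now on $U^-$ is given. We write $f\simeq g$ if $C^{-1}g\le f\le Cg$.

\section{Reduction to a Complex Equation in the First Quadrant}

We label each streamline by the height $y_2$ at which it leaves the shock, and let $y_1$ be the horizontal distance traveled from there. Let $Q$ be the first quadrant of the $\yy$-plane, $\po_j=\po_{y_j}$, and $v^\flat(\yy)=v(0,y_2)$. The unknowns are
\[
W=\frac{k\,(p-p_0^+)}{\rho_0^+(q_0^+)^2}+i(\theta-\theta_0),\qquad \eta(y_2)=\sigma'(y_2)-s_0.
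\]
The data enter through
\[
g=\arctan b'-\theta_0,\qquad
E_\eta(y_2)=U^-\Bigl(s_0y_2+\int_0^{y_2}\eta,\ y_2\Bigr)-U_0^-.
\]
Put $\vv=(W,W^\flat,E_\eta)$, with values in $\R^8$. Finally, let
\[
z=y_1+\lambda y_2,\qquad
\lambda=s_0+(\cos\theta_0-s_0\sin\theta_0)(\sin\theta_0+ik\cos\theta_0).
\]
Then $\po_{\bar z}=(\po_2-\lambda\po_1)/(\bar\lambda-\lambda)$. Also $\Re\lambda>0$ and
\[
\frac{\Im\lambda}{\Re\lambda}=k\,\frac{\cos\theta_0-s_0\sin\theta_0}{s_0\cos\theta_0+\sin\theta_0}=k\tan\omega_0,
\]
so $z$ identifies $Q$ with the sector $\Sigma=\{0<\arg z<\omega\}$.

\begin{lemma}\label{reduce}
There are a constant $c_0$ and real-analytic functions $N$ (a real $2\times2$ matrix acting on $\mathbb C$), $G_1$, $G_2$, $F$ of $\vv$ near $0$, determined by the background, with the following properties. All four vanish at $0$, and the linear parts of $G_1,G_2$ involve only $E_\eta$. For small $\ve$, the solutions of the wedge problem with $U-U_0^+$ and $\sigma'-s_0$ uniformly small correspond one-to-one to the uniformly small solutions $(W,\eta)$, continuous on $\overline Q$ and $C^1$ where $y_2>0$, of
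\begin{equation}\label{sys}
\left\{
\begin{aligned}
\po_{\bar z}W&=N(\vv)\,\po_1W&&\text{in }Q,\\
\Im W&=g&&\text{on }y_2=0,\\
\Im(e^{-i\tau}W)&=G_1(W^\flat,E_\eta)&&\text{on }y_1=0,\\
\eta-c_0\Re W^\flat&=G_2(W^\flat,E_\eta).
\end{aligned}\right.
\end{equation}
The map $\Phi:\yy\mapsto\xx$ is bi-Lipschitz from $\overline Q$ onto $\overline{\Omega_\CS}$, with $|\xx|\simeq|\yy|$ and $d_\xx\simeq y_2$. Moreover, $U\circ\Phi=U_0^++F(\vv)$, and $D\Phi$ is an analytic function of $\vv$.
\end{lemma}

\begin{proof}
{\bf 1.} \emph{Coordinates.} Take a solution of the wedge problem. Let $m=\rho u_1-\sigma'\rho u_2$ on $\CS$, regarded as a function of the height; it is close to a positive constant. By conservation of mass and \eqref{slip}, there is a function $\psi$ vanishing on $\pw$ with $d\psi=\rho u_1dx_2-\rho u_2dx_1$. Define $\yy$ by $\int_0^{y_2}m=\psi(\xx)$ and $y_1=x_1-\sigma(y_2)$. Then $\yy=(x_1,0)$ on $\pw$, $\yy=(0,x_2)$ on $\CS$, and
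\begin{equation}\label{dx}
dx_1=dy_1+\sigma'(y_2)\,dy_2,\qquad dx_2=\tan\theta\,dx_1+\frac{m(y_2)}{\rho u_1}\,dy_2.
\end{equation}
Thus each vertical segment from $\pw$ to $\CS$ corresponds monotonically to the arc $\{y_1+\sigma(y_2)=x_1\}$ of $\overline Q$, and $\Phi$ is a bijection. It is bi-Lipschitz because $Q$ is convex and $D\Phi$ is uniformly close to a constant invertible matrix.

{\bf 2.} \emph{Equations.} By \eqref{dx}, $\uu\cdot\nabla=u_1\po_1$ and $\po_{x_2}=\frac{\rho u_1}{m}(\po_2-\sigma'\po_1)$. Given conservation of mass, the energy equation and the momentum equation in the direction $\uu$ are together equivalent to $\po_1A=\po_1B=0$. The closedness of the second form in \eqref{dx} and the momentum equation in the direction $x_2$ read
\begin{equation}\label{two}
(\po_2-\sigma'\po_1)\tan\theta=m\,\po_1\frac1{\rho u_1},\qquad
(\po_2-\sigma'\po_1)p=-m\,\po_1u_2.
\end{equation}
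Since $\po_1A=\po_1B=0$, we have $\po_1\rho=\po_1p/c^2$ and $\po_1q=-\po_1p/(\rho q)$. Hence \eqref{two} becomes
\begin{equation}\label{ptheta}
\po_2\begin{pmatrix}p\\ \theta\end{pmatrix}
=\left[\sigma' I+\frac m{\rho q}
\begin{pmatrix}\sin\theta&-\rho q^2\cos\theta\\[1mm]
\dfrac{1-M^2}{\rho q^2}\cos\theta&\sin\theta\end{pmatrix}\right]
\po_1\begin{pmatrix}p\\ \theta\end{pmatrix}.
\end{equation}

The variables $(p,\theta,A,B)$ are analytic coordinates for states near $U_0^+$. By \eqref{polar}, the functions $A,B,\sigma',m$ of $y_2$ are analytic functions of $(W^\flat,E_\eta)$. So $U$, $D\Phi$, and the matrix in \eqref{ptheta} are analytic functions of $\vv$. At $\vv=0$ we have $m/(\rho q)=\cos\theta_0-s_0\sin\theta_0$, and \eqref{ptheta} with these coefficients is $\po_2W=\lambda\po_1W$. This gives the first line of \eqref{sys}. The second line is \eqref{slip}. The last two are the first two relations of \eqref{polar}, with the terms linear in $p-p_0^+$ moved to the left; the angle $\tau$ appears by \eqref{angles}.

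{\bf 3.} \emph{Converse.} Given $(W,\eta)$, we know $p,\theta,\sigma$. Define $A(y_2)$ and $B(y_2)$ by \eqref{polar}, and then $U$ and $m$. Now \eqref{ptheta} holds, and hence so does \eqref{two}. The forms in \eqref{dx} are therefore closed and define $\Phi$ with $\Phi(0)=0$. On $y_2=0$ we get $dx_2=b'(y_1)\,dy_1$, and on $y_1=0$ we get $dx_2=dy_2$. So $\Phi$ maps the axes onto $\pw$ and $\CS$, and it is a bi-Lipschitz bijection as in Step 1. The form $\rho u_1dx_2-\rho u_2dx_1=m\,dy_2$ is exact, which is conservation of mass. Step 2, read backwards, gives the other equations and the boundary conditions.
\end{proof}

\section{A Linear Elliptic Problem in Domain $Q$}

In \S4 and \S5, $\alpha\in(0,1)$ and $\kappa$ are any exponents with
\begin{equation}\label{range2}
0<\alpha<\frac\tau\omega,\qquad 0<\kappa<\frac{\pi-\tau}\omega.
\end{equation}
We will take $\kappa=1+\beta$ for existence, and smaller exponents for uniqueness.

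\subsection{Function spaces}
For $\yy\in Q$, let $Q_\yy=\{\yy'\in Q:|\yy'-\yy|<y_2/2\}$ and
\[
|f|_\yy=\sup_{Q_\yy}|f|+y_2^\alpha\,[f]_{C^\alpha(Q_\yy)}.
\]
Note that $|f\tilde f|_\yy\le|f|_\yy|\tilde f|_\yy$. We use two weights,
\[
w(\yy)=y_2^{\alpha-1}(1+|\yy|)^{-\alpha-\kappa}\ \le\ w_0(\yy)=y_2^{\alpha-1}(1+y_2)^{-\alpha-\kappa},
\]
and write $\|f\|_w=\sup_\yy|f|_\yy/w(\yy)$, and likewise for $w_0$. Let $X\subset Z$ be the Banach spaces of functions $v\in C^1(Q)$ that tend to $0$ as $y_2\to\infty$, with norms
\[
\|v\|_X=\|Dv\|_w,\qquad \|v\|_Z=\|Dv\|_{w_0}.
\]
Let $Z^\flat$ consist of the real functions in $Z$ that depend only on $y_2$. The unknown $(W,\eta)$ will lie in $X\times Z^\flat$, and the coefficients in $Z$. Since the sets $Q_\yy$ reach the $y_2$-axis, $\|v^\flat\|_Z\le C\|v\|_Z$.

\begin{lemma}\label{spaces}
{\rm(a)} Every $v\in X$ satisfies
\[
|v(\yy)|\le \frac{C\|v\|_X}{(1+|\yy|)^{\kappa}},\qquad
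\frac{|v(\yy)-v(\yy')|}{|\yy-\yy'|^\alpha}\le \frac{C\|v\|_X}{(1+\min(|\yy|,|\yy'|))^{\alpha+\kappa}}.
\]
The same holds for $Z$, with $y_2,y_2'$ in place of $|\yy|,|\yy'|$ on the right.

{\rm(b)} $\|vf\|_w\le C\|v\|_Z\|f\|_w$ and $\|v\tilde v\|_Z\le C\|v\|_Z\|\tilde v\|_Z$.

{\rm(c)} If $G$ is real-analytic near $0$ and $G(0)=0$, then, for vectors $\vv,\tilde\vv$ that are small in $Z$,
\[
\|G(\vv)-G(\tilde\vv)-DG(0)(\vv-\tilde\vv)\|_Z\le C(\|\vv\|_Z+\|\tilde\vv\|_Z)\|\vv-\tilde\vv\|_Z.
\]
\end{lemma}

\begin{proof}
For the first bound in (a), integrate $\po_2v$ from $\yy$ to infinity, using
$\int_0^\infty t^{\alpha-1}\max(L,t)^{-\alpha-\kappa}dt=CL^{-\kappa}$ with $L=1+|\yy|$ or $L=1+y_2$. For the second, raise both points by $r=|\yy-\yy'|$ and join the raised points. On each of the three segments, the integral of the $(\alpha-1)$-th power of the height is at most $Cr^\alpha$.

By (a), $|v|_\yy\le C\|v\|_Z$, which gives (b) by the product rule. Thus $Z$ is a Banach algebra, and (c) follows by summing the power series of $G$.
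\end{proof}

\subsection{Solution of the linear problem}

\begin{proposition}\label{linear}
Let $\|f\|_w<\infty$, let $g$ be real with $\|g\|_{0,\alpha;(\kappa)}<\infty$, and let $h\in Z^\flat$. Then the problem
\[
\po_{\bar z}W=f\ \text{ in }Q,\qquad \Im W=g\ \text{ on }y_2=0,\qquad \Im(e^{-i\tau}W)=h\ \text{ on }y_1=0
\]
has a unique solution $W\in X$, and $\|W\|_X\le C(\|f\|_w+\|g\|_{0,\alpha;(\kappa)}+\|h\|_Z)$.
\end{proposition}

The only elliptic estimate that we quote is the local one for the Laplacian \cite[\S4.5, (4.45)--(4.46)]{GT}. Let $v$ be continuous on the closed unit disc, or on the closed unit half-disc and zero on its flat side. If $\Delta v=\operatorname{div}\mathbf f$ in distributions with $\mathbf f\in C^\alpha$, then $v$ is $C^{1,\alpha}$ on the concentric disc or half-disc of radius $\frac12$, with norm at most
\begin{equation}\label{schauder}
C(\sup|v|+\|\mathbf f\|_{C^\alpha}).
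\end{equation}

\begin{proof}[Proof of Proposition \ref{linear}]
Put $n=\pi/\omega$ and $\mu=\tau/\omega$. The map $z\mapsto z^n$ takes $\Sigma$ onto the upper half-plane. When $g=h=0$, the boundary conditions say that $z^{-\mu}W$ is real on both sides of $\Sigma$.

{\bf 1.} \emph{Uniqueness.} If $f=g=h=0$, then $z^{-\mu}W$, as a function of $\xi=z^n$, extends by reflection to a holomorphic function on $\mathbb C\setminus\{0\}$. It is bounded by $C|\xi|^{-\tau/\pi}$, and $0<\tau/\pi<1$. So the singularity is removable, and the function vanishes by Liouville's theorem.

{\bf 2.} \emph{Removal of the boundary data.} Take $\chi\in C_c^\infty(1,2)$ with integral $1$, and set
\[
\tilde g(\yy)=\int g(y_1+ty_2)\chi(t)\,dt,\qquad \tilde h(\yy)=h(y_1+y_2).
\]
Putting the derivatives on the mollifier gives, for $j=1,2$,
\[
|D^j\tilde g|\le Cy_2^{-j}\osc_{[y_1+y_2,\,y_1+2y_2]}g\le C\|g\|_{0,\alpha;(\kappa)}\,y_2^{1-j}w.
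\]
Hence $\|\tilde g\|_X\le C\|g\|_{0,\alpha;(\kappa)}$. Also $\|\tilde h\|_X\le C\|h\|_Z$, because $y_2\le y_1+y_2\simeq|\yy|$. The function $(e^{i\tau}\tilde g-\tilde h)/\sin\tau$ satisfies both boundary conditions. After subtracting it and normalizing, we may assume that $g=h=0$ and $\|f\|_w\le1$.

{\bf 3.} \emph{The formula.} With principal powers, and integrating with respect to area in $\zeta$, set
\begin{equation}\label{formula}
W(z)=\frac1\pi\int_\Sigma\Bigl(K(z,\zeta)f(\zeta)+K(z,\bar\zeta)\overline{f(\zeta)}\Bigr),\qquad
K(z,\zeta)=\frac{n\,z^\mu\zeta^{n-\mu-1}}{z^n-\zeta^n}.
\end{equation}
Absolute convergence is shown in Step 4. As functions of $z\in\Sigma$, both $K(z,\zeta)-(z-\zeta)^{-1}$ and $K(z,\bar\zeta)$ are holomorphic. So $\po_{\bar z}W=f$ in distributions. On the sides of $\Sigma$, $z^n$ is real, so the two terms of $z^{-\mu}W$ are conjugate and the boundary conditions hold.

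{\bf 4.} \emph{H\"older estimate.} Let $\mathcal D\subset\overline\Sigma\setminus\{0\}$ be the compact convex set $\{\frac14\le y_1+y_2\le3\}$. We claim that, for each $a\in(\mu-n,\mu)$,
\begin{equation}\label{claim}
|f(\zeta)|\le(\Im\zeta)^{\alpha-1}|\zeta|^{a-\alpha}\ \text{ in }\Sigma
\quad\Longrightarrow\quad
\|W(R\,\cdot)\|_{C^\alpha(\mathcal D)}\le CR^a\ \text{ for all }R>0.
\end{equation}
Since $K$ is homogeneous of degree $-1$, it suffices to take $R=1$. For $z\in\mathcal D$ and $\zeta\in\Sigma$,
\[
|z^n-\bar\zeta^n|\ge|z^n-\zeta^n|\ge C^{-1}|z-\zeta|(1+|\zeta|)^{n-1}.
\]
The first inequality holds because $z^n$ and $\zeta^n$ lie in the closed upper half-plane. The second holds because the difference quotient of $z^n$ is continuous and nonzero on $\mathcal D\times\overline\Sigma$ and grows like $|\zeta|^{n-1}$. Hence, for $j=0,1$, the $j$-th $z$-derivative of the integrand in \eqref{formula} is at most
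\begin{equation}\label{kernel}
C\bigl(1+|z-\zeta|^{-1-j}\bigr)\phi(\zeta),\qquad
\phi(\zeta)=|\zeta|^{n-\mu-1}(1+|\zeta|)^{-n}|f(\zeta)|.
\end{equation}
In polar coordinates,
\[
\int_\Sigma\phi\le C\int_0^\infty t^{n-\mu+a-1}(1+t)^{-n}\,dt<\infty,
\]
since $\mu-n<a<\mu$. Near $\mathcal D$ we have $\phi\le C(\Im\zeta)^{\alpha-1}$. So $\int_{|\zeta-z|<r}\phi\le Cr^{1+\alpha}$ for all $z\in\mathcal D$ and $r>0$. Summing over dyadic annuli gives
\[
\int_{|\zeta-z|<r}\frac{\phi}{|z-\zeta|}\le Cr^\alpha,\qquad
\int_{|\zeta-z|>r}\frac{\phi}{|z-\zeta|^2}\le Cr^{\alpha-1}.
\]
In particular $|W|\le C$ on $\mathcal D$. For $z,z'\in\mathcal D$ and $r=2|z-z'|$, use \eqref{kernel} with $j=0$ at both points where $|\zeta-z|<r$, and with $j=1$ along $[z,z']$ elsewhere. This gives $|W(z)-W(z')|\le Cr^\alpha$ and proves \eqref{claim}.

Now $w\le y_2^{\alpha-1}|\yy|^{a-\alpha}$ for both $a=\alpha$ and $a=-\kappa$, and \eqref{range2} says that both values lie in $(\mu-n,\mu)$. Therefore $\|W(R\,\cdot)\|_{C^\alpha(\mathcal D)}\le C\min(R^\alpha,R^{-\kappa})$. So $W$ is continuous on $\overline Q$ and tends to $0$ at infinity. Taking $R=|\yy|$, we also get
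\begin{equation}\label{oscW}
\osc_{Q\cap\{|\yy'-\yy|<3y_2/4\}}W\le C(y_2/R)^\alpha\min(R^\alpha,R^{-\kappa})\le Cy_2\,w(\yy).
\end{equation}

{\bf 5.} \emph{Gradient estimate.} The function $v=\Im(e^{-i\tau}W)$ vanishes on $y_1=0$ and solves $\Delta v=4\Im(e^{-i\tau}\po_zf)$ in the $z$-plane. Cover $Q_\yy$ by a bounded number of discs and half-discs in that plane, of radius $\simeq y_2$, whose doubles lie in the set in \eqref{oscW}. Rescale and apply \eqref{schauder}, subtracting a constant from $v$ on the full discs. By \eqref{oscW}, $|Dv|_\yy\le Cw(\yy)$. The equation $\po_{\bar z}W=f$ expresses $D\Re(e^{-i\tau}W)$ linearly through $Dv$ and $f$. Hence $\|W\|_X\le C$.
\end{proof}

\section{Determination of the Flow and the Shock as a Fixed Point}

\begin{proposition}\label{fixed}
Assume \eqref{range2}, and put $\ve'=\|U^--U_0^-\|_{2,\alpha;(\kappa,0);\Omega^-}+\|g\|_{0,\alpha;(\kappa)}$. There is $\delta>0$ such that, for all sufficiently small $\ve'$, system \eqref{sys} has exactly one solution with $\|W\|_X+\|\eta\|_Z\le\delta$. It satisfies $\|W\|_X+\|\eta\|_Z+\|E_\eta\|_Z\le C\ve'$.
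\end{proposition}

\begin{proof}
{\bf 1.} \emph{The incoming flow on the shock.} Suppose that $\eta,\tilde\eta$ are small in the norm $\|\cdot\|_{0,\alpha;(0)}$, which is weaker than that of $Z$ by Lemma \ref{spaces}(a). Then the corresponding shocks $\sigma,\tilde\sigma$ lie in $\Omega^-$, and
\begin{equation}\label{E}
\|E_\eta\|_Z\le C\ve',\qquad \|E_\eta-E_{\tilde\eta}\|_Z\le C\ve'\|\eta-\tilde\eta\|_{0,\alpha;(0)}.
\end{equation}
To see this, restrict the height to $[R/2,2R]$ with $R\ge2$, or to $[0,2]$ with $R=1$, and dilate the plane by $1/R$. Then $U^--U_0^-$ is $O(\ve'R^{-\kappa})$ in $C^{2,\alpha}$. The two dilated shocks are bounded in $C^{1,\alpha}$, and their difference is $O(\|\eta-\tilde\eta\|_{0,\alpha;(0)})$ in $C^{1,\alpha}$. Apply the chain rule to $E_\eta$ and to
\[
E_\eta-E_{\tilde\eta}=(\sigma-\tilde\sigma)\int_0^1U^-_{x_1}\bigl(\tilde\sigma+t(\sigma-\tilde\sigma),y_2\bigr)\,dt.
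\]
It bounds their dilated $C^{1,\alpha}$ norms by $R^{-\kappa}$ times the right-hand sides in \eqref{E}. This implies \eqref{E}.

{\bf 2.} \emph{The contraction.} For $(W,\eta)$ in the closed ball of radius $\delta$ in $X\times Z^\flat$, evaluate the right-hand sides of \eqref{sys}. With these as data, solve the first three lines by Proposition \ref{linear}, and use the solution in the fourth line to define a new $\eta$. Call the result $\mathcal J(W,\eta)$. The solutions of \eqref{sys} in the ball are the fixed points of $\mathcal J$.

Take two points of the ball at distance $L$. By \eqref{E},
\[
\|\vv\|_Z+\|\tilde\vv\|_Z\le C(\delta+\ve'),\qquad \|\vv-\tilde\vv\|_Z\le CL,\qquad \|E_\eta-E_{\tilde\eta}\|_Z\le C\ve'L.
\]
Recall that $N(0)=0$ and that the linear parts of $G_1,G_2$ involve only $E_\eta$. So Lemma \ref{spaces}(b),(c) gives
\begin{align*}
\|N(\vv)\po_1W-N(\tilde\vv)\po_1\tilde W\|_w
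&\le C\|N(\vv)\|_Z\,L+C\|N(\vv)-N(\tilde\vv)\|_Z\,\delta\le C(\delta+\ve')L,\\
\|G_j(\vv)-G_j(\tilde\vv)\|_Z&\le C\|E_\eta-E_{\tilde\eta}\|_Z+C(\delta+\ve')L\le C(\delta+\ve')L.
\end{align*}
Thus $\mathcal J$ has Lipschitz constant $C(\delta+\ve')$, and likewise $\|\mathcal J(0,0)\|\le C\ve'$. Choose $\delta$, and then $\ve'$, so small that $C(\delta+\ve')\le\frac12$ and $C\ve'\le\frac\delta2$. Then $\mathcal J$ is a contraction of the ball into itself, and its fixed point has norm at most $2C\ve'$.
\end{proof}

\begin{remark}
Since $E_\eta$ is linear in $U^--U_0^-$, the same inequalities show that $\mathcal J$ is Lipschitz in the data $(U^-,g)$. Hence so is its fixed point. This is the stability property considered in \cite[\S8]{CCF1}.
\end{remark}

\section{Estimates and Decay in the Physical Coordinates}

We now prove (i)--(v). Take $\kappa=1+\beta$, so that $\ve'\le C\ve$ by \eqref{up}. Proposition \ref{fixed} and Lemma \ref{reduce} give a solution of the wedge problem. It is uniformly close to the background, so (i)--(iii) hold.

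{\bf 1.} \emph{Distance to the background.} In a norm $\|\cdot\|^{(\nu)}_{i,\alpha;(a,l)}$ with $i+\nu,a,l\ge0$, the pairs with $|\xx-\xx'|\ge d_\xx/C$ are controlled by the supremum terms. The other pairs lie in a common set $\Phi(Q_\yy)$. Hence, whenever $\sup_\yy|D\Phi|_\yy\le C$, the chain rule and Lemma \ref{spaces}(a) give
\begin{align}
\|f\|^{(-\alpha)}_{1,\alpha;(0,1+\beta);\Omega_\CS}&\simeq\|f\circ\Phi\|_Z,\label{eq1}\\
\|f\|^{(1-\alpha)}_{0,\alpha;(\beta,1);\Omega_\CS}&\simeq\sup_\yy\ \min(y_2,1)^{1-\alpha}(1+|\yy|)^\beta(1+y_2)\,|f\circ\Phi|_\yy.\label{eq2}
\end{align}
We omit $\Phi$ from compositions from now on. Since $\|\vv\|_Z\le C\ve$, Lemma \ref{spaces} gives $|D\Phi|_\yy\le C$ and $\|U-U_0^+\|_Z\le C\ve$. This bounds the second norm in \eqref{est}. The fourth is bounded because $\|\eta\|_Z\le C\ve$, which also gives $\int_0^\infty|\eta|\le C\ve$. The first is bounded by \eqref{up}.

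{\bf 2.} \emph{The limit along streamlines.} Let $\hat U(y_2)=U_0^++F(0,W^\flat,E_\eta)$. This is the state with $(p,\theta,A,B)=(p_0^+,\theta_0,A(y_2),B(y_2))$, and $\|\hat U-U_0^+\|_Z\le C\ve$. We have $U-\hat U=F_1(\vv)W$ with $F_1$ analytic. Applying Lemma \ref{spaces}(a) to $\vv\in Z$ and $W\in X$ gives
\begin{equation}\label{stream}
\|U-\hat U\|_{0,\alpha;(1+\beta,0);\Omega_\CS}\le C\ve.
\end{equation}
By \eqref{dx}, the height $\hat x=x_2-\tan\theta_0\,x_1$ satisfies
\[
d\hat x=(\tan\theta-\tan\theta_0)(dy_1+\sigma'dy_2)+\frac m{\rho u_1}\,dy_2.
\]
By \eqref{stream}, $\hat x$ therefore has a limit $\ell(y_2)$ as $y_1\to\infty$, with $\ell'=m/(\hat\rho\hat u_1)$, and $e=\hat x-\ell$ satisfies
\begin{equation}\label{e}
|e|+(1+|\yy|)|De|\le C\ve(1+|\yy|)^{-\beta}.
\end{equation}
Here $|\ell(0)|\le\sup|b-b_0|\le\ve$, and $\ell'$ is within $C\ve$ of a positive constant in $Z$. Define $V^\infty=\hat U\circ\ell^{-1}$ on $[\ell(0),\infty)$, and $V^\infty=\hat U(0)$ on $(-\infty,\ell(0)]$. It has the required pressure and direction, and
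\begin{equation}\label{V}
\|V^\infty(\ell(0)+y_2)-U_0^+\|_Z\le C\ve.
\end{equation}
By Lemma \ref{spaces}(a), this bounds the fifth norm in \eqref{est} and gives $[V^\infty]_{C^\alpha(\R)}\le C\ve$. Statement (v) follows from \eqref{stream} and \eqref{e}.

{\bf 3.} \emph{The third norm.} We have $U-U^\infty=(U-\hat U)-\mathcal R$, where $\mathcal R=V^\infty(\ell+e)-V^\infty(\ell)$. Fix $\yy$ and put $r=(1+|\yy|)^{-\beta}$, so that $|e|_\yy\le C\ve r$ by \eqref{e}.

If $y_2\ge r$, then on $Q_\yy$ the functions $\ell+te-\ell(0)$, $0\le t\le1$, are uniformly Lipschitz and $\simeq y_2$. So \eqref{V} gives
\[
|\mathcal R|_\yy\le|e|_\yy\int_0^1\bigl|(V^\infty)'(\ell+te)\bigr|_\yy\,dt\le C\ve\,r\,w_0(\yy).
\]
If $y_2<r$, the H\"older bound on $V^\infty$ gives $|\mathcal R|_\yy\le C\ve r^\alpha\le C\ve\,r\,y_2^{\alpha-1}\le C\ve\,r\,w_0(\yy)$. Together with \eqref{stream} and \eqref{eq2}, this bounds the third norm in \eqref{est}, and (iv) is proved.

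\section{Uniqueness of Solutions}

Take any solution in the uniqueness class of Theorem \ref{main}, with $\ve\le\delta_0$. Its incoming flow is $U^-$, and Lemma \ref{reduce} gives a solution $(W,\eta)$ of \eqref{sys}. We show that it lies in the ball of Proposition \ref{fixed} for smaller exponents.

First keep $\alpha$ and $\kappa=1+\beta$. Since $\Phi$ is Lipschitz, $|DW|\le C\delta_0w_0$. This pointwise bound is all that the proof of Lemma \ref{spaces}(a) uses. Also $|E_\eta|+(1+y_2)|E_\eta'|\le C\ve$. It follows that $|D\Phi|_\yy\le C$ and, by the last line of \eqref{sys}, that $\|\eta\|_{0,\alpha;(0)}\le C\delta_0$. Now \eqref{eq1}, \eqref{E}, and the same line give
\[
\|W\|_Z+\|\eta\|_Z\le C\delta_0.
\]

Fix $\yy$, put $t=\min(y_2,1)$, and dilate $Q_\yy$ by $1/y_2$. On the dilated set, $v=W-W(\yy)$ satisfies
\[
\|v\|_{C^{1,\alpha}}\le C\delta_0\,t^\alpha,\qquad
\|v\|_{C^0}\le C\delta_0\,t^{\alpha-1}(1+|\yy|)^{-\beta}.
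\]
The second bound holds because $|W|\le C|U-U^\infty|$, as $U^\infty$ has pressure $p_0^+$ and direction $\theta_0$. Since $1+\frac\alpha2\le(1-\frac\alpha4)(1+\alpha)$, interpolation gives
\[
\|v\|_{C^{1,\alpha/2}}\le C\|v\|_{C^0}^{\alpha/4}\|v\|_{C^{1,\alpha}}^{1-\alpha/4}
\le C\delta_0\,t^{3\alpha/4}(1+|\yy|)^{-\alpha\beta/4}.
\]
Hence $\|W\|_X+\|\eta\|_Z\le C\delta_0$ in the spaces with exponents $\alpha'=\kappa'=\alpha\beta/8$. These exponents satisfy \eqref{range2}, and $\ve'\le C\ve$ for them as well. Choose $\delta_0$ with $C\delta_0\le\delta$, and then $\ve_0$ small. Proposition \ref{fixed} shows that there is only one such pair $(W,\eta)$. This completes the proof of Theorem \ref{main}. \qed

\section{Remarks on the Form of the Estimate}

We now justify Remark \ref{compare}. Throughout this section $U_0=U_0^-$, so that $E_\eta=0$. Any solution satisfying the estimate as printed in \cite{CCF1} lies in our uniqueness class. For (a) and (b) it therefore suffices to examine our solution.

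\begin{proposition}
Assume \eqref{range}, and let $b-b_0=\epsilon\,x_1^{1+\alpha}(1+x_1)^{-1-\alpha-\beta}$ with a small fixed $\epsilon>0$. Then $\sigma''$ is unbounded near $0$, so that $\|\sigma'-s_0\|^{*,(-1-\alpha)}_{2,\alpha;(\beta)}=\infty$. If $0\le\nu<1-\alpha$, there are no function $V$ and constant $C$ with
\begin{equation}\label{false}
|U(\xx)-V(x_2-\tan\theta_0\,x_1)|\le C\min(d_\xx,1)^{-\nu}(1+|\xx|)^{-\beta}\quad\text{in }\Omega_\CS.
\end{equation}
\end{proposition}

\begin{proof}
Since $g(0)=0$ and $\Theta_p\ne0$, we have $W(0)=0$, and so $N(\vv)\to0$ as $\yy\to0$. Suppose that $W^\flat=o(y_2^\alpha)$ as $y_2\to0$. The functions $r^{-\alpha}W(r\yy)$ have bounded $C^\alpha$ seminorms and gradients $O(y_2^{\alpha-1})$. Along a sequence $r\to0$ they converge locally uniformly on $\overline Q$ to a function that is holomorphic in $z$. The limit vanishes on $y_1=0$, so it vanishes identically, by reflection. But its imaginary part on $y_2=0$ is $\epsilon(1+\alpha)\cos^2\theta_0\,y_1^\alpha$, a contradiction.

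Since $\Xi_p\neq0$ and $\mathcal A_p\ne0$, \eqref{polar} gives $|\eta|\simeq|A-A(0)|\simeq|W^\flat|$. So neither $\eta$ nor $A-A(0)$ is $o(y_2^\alpha)$. As $\eta(0)=0$, the first assertion follows.

Suppose that \eqref{false} holds. Here $\ell(0)=0$. Letting $x_1\to\infty$ along lines of constant height shows that $V=V^\infty$ on $(0,\infty)$. Let $a(t)=A(\ell^{-1}(t))$, and follow the streamline $\ell(y_2)=t$ for small $t>0$. Since $e(y_1,0)=(b-b_0)(y_1)$, \eqref{e} gives $e\simeq y_1^{-\beta}$ on this streamline for $y_1\ge1$. So it contains a point where $e=t$ and $d_\xx\simeq|\xx|^{-\beta}\simeq t$. At this point the entropy function equals $a(t)$, while the height is $2t$. Thus \eqref{false} gives $|a(2t)-a(t)|\le Ct^{1-\nu}$. Summing dyadically, $|a(t)-a(0)|\le Ct^{1-\nu}=o(t^\alpha)$, a contradiction.
\end{proof}

The restriction on $\alpha$ is active near $T$, where $\tau$ tends to $0$.

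\begin{proposition}
Let $\tau/\omega\le\alpha<1$, and let $\arctan b'=\theta_0+\epsilon g_*$, where $g_*(t)=t^\alpha(1+t)^{-3}$. Then there is no family of solutions with
$\|U-U_0^+\|^{(-\alpha)}_{1,\alpha;(0,1+\beta);\Omega_\CS}+\sup|\sigma'-s_0|\le C\epsilon$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{reduce}, a subsequence of $W/\epsilon$ converges locally uniformly to a bounded holomorphic function $W_*\in C^\alpha(\overline\Sigma)$. It satisfies $\Im W_*=g_*$ on $\arg z=0$ and $\Im(e^{-i\tau}W_*)=0$ on $\arg z=\omega$. In particular $W_*(0)=0$. Let $\mu=\tau/\omega$. Apply Cauchy's theorem to $z^{-\mu-1}W_*$ on $\Sigma\cap\{|z|>r\}$ and take imaginary parts:
\[
\int_r^\infty t^{-\mu-1}g_*(t)\,dt=\int_0^\omega\Re(z^{-\mu}W_*)\big|_{z=re^{i\vartheta}}\,d\vartheta=O(r^{\alpha-\mu}).
\]
As $r\to0$, the left side tends to infinity if $\alpha=\mu$, and to a positive number if $\alpha>\mu$. Both are impossible.
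\end{proof}

\appendix

\section{The Incoming Flow}

Near $U_0^-$, \eqref{euler} is a hyperbolic system with $x_1$ as time. It has smooth real eigenvalues $\lambda_i$ and a smooth basis of left eigenvectors $l_i$. At $U_0^-$ the eigenvalues are $0,0,\pm((M_0^-)^2-1)^{-1/2}$, so $|\lambda_i|\le\Lambda<1/s_*$ nearby.

We use the classical theory of such systems \cite{Douglis,LiYu}. Small $C^1$ data on an interval give a $C^1$ solution in the triangle over that interval with sides of slope $\pm\Lambda$, for as long as its $C^1$ distance from $U_0^-$ stays small. The solution is smooth if the data are. Such solutions are unique in any region that contains the backward characteristics from its points, which includes $\Omega_\CS^-$ when $|\sigma'-s_0|$ is small.

For $j=1,2$, the quantities $v=l_i(U)\po_{x_2}^jU$ satisfy $(\po_{x_1}+\lambda_i\po_{x_2})v=P$. Here $P$ is a polynomial in $\po_{x_2}U,\dots,\po_{x_2}^jU$, with coefficients smooth in $U$ and no terms of degree less than two. The characteristic flows are bi-Lipschitz while $U$ is bounded in $C^1$. Apply Gronwall's inequality to $v$ and to its H\"older quotients in $x_2$, and recover the regularity in $x_1$ from the equations. On a fixed triangle and for small data, this gives existence and
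\[
\|U-U_0^-\|_{C^{2,\alpha}}\le C\|U_0-U_0^-\|_{C^{2,\alpha}},
\]
first for smooth data and then by approximation.

For $R\ge2$, the set $\Omega^-\cap\{R/2\le x_2\le2R\}$ lies in the triangle over $[(1-\Lambda s_*)R/2,4R]$. After dilation by $1/R$ this triangle is fixed, and the data are within $C\ve R^{-1-\beta}$ of $U_0^-$ in $C^{2,\alpha}$. The set $\Omega^-\cap\{x_2\le2\}$ lies in the triangle over $[0,4]$. The solutions agree on overlaps, and $d_\xx\simeq|\xx|$ in $\Omega^-$. This proves \eqref{up}.

\section{The Shock Polar}

Let $j=\rho^-\uu^-\cdot\mathbf n>0$. For $U\ne U^-$, conditions \eqref{RH} are equivalent to the oblique shock relations \cite{CF}:
\[
p=\frac{2j^2/\rho^--(\gamma-1)p^-}{\gamma+1},\qquad
\frac1\rho=\frac1{\rho^-}-\frac{[p]}{j^2},\qquad
\uu=\uu^--\frac{[p]}j\,\mathbf n.
\]
So $U$ is an analytic function of $(\sigma',U^-)$. For $U^-=U_0^-$, put $\xi=[p]/p_0^-$, $\Gamma=2\gamma/(\gamma+1)$, and $\xi_H=\Gamma((M_0^-)^2-1)$. Then
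\[
\sigma'^2=\frac{\xi_H-\xi}{\xi+\Gamma},\qquad \tan\theta=\frac{\xi\,\sigma'}{\gamma(M_0^-)^2-\xi}.
\]
The first formula shows that $s_0^2<(M_0^-)^2-1$ and that $dp/d\sigma'\ne0$ at the background. Hence $p$ can replace $\sigma'$ as the parameter, which gives \eqref{polar} with $\Xi_p\ne0$.

By logarithmic differentiation, $\Theta_p$ has the sign of
\[
(\gamma+1)(\xi_H-\xi)(\xi+\Gamma)-\xi\bigl(\gamma(M_0^-)^2-\xi\bigr).
\]
This quadratic is positive at $\xi=0$ and negative at $\xi=\xi_H$. Its only zero in between corresponds to $T$. Thus $\Theta_p>0$ at all lower pressures on the polar, and in particular on arc $TS$. Finally, for use in \S8,
\[
\frac{\mathcal A_p}{\mathcal A}=\frac{(\gamma^2-1)[p]^2}{p\,\bigl((\gamma+1)p+(\gamma-1)p^-\bigr)\bigl((\gamma-1)p+(\gamma+1)p^-\bigr)}>0.
\]

\end{document}
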